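\documentclass[preprint,12pt]{elsarticle}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BWT}{\ensuremath{\mathrm{BWT}}}
\newcommand{\SA}{\ensuremath{\mathrm{SA}}}
\newcommand{\LF}{\ensuremath{\mathrm{LF}}}
\newcommand{\rank}{\ensuremath{\mathrm{rank}}}
\newcommand{\lo}{\ensuremath{\mathrm{lo}}}
\newcommand{\hi}{\ensuremath{\mathrm{hi}}}
\newcommand{\lcp}{\ensuremath{\mathrm{lcp}}}
\newcommand{\lce}{\ensuremath{\mathrm{lce}}}
\newcommand{\nxt}{\ensuremath{\mathrm{next}}}

\begin{document}

\begin{frontmatter}

\title{Matching statistics in $O(r)$ space without random access}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai, Gagie and I ({\it Theoretical Computer Science}, 2020) showed that if a text of length $n$ has $r$ runs in its Burrows-Wheeler Transform, then an index of $O(r)$ words yields the matching statistics of a pattern of length $m$ in $O(m\log\log n)$ time, as long as a separate data structure provides $O(\log\log n)$-time random access to the text. No such structure of size $O(r)$ is known. In this paper we remove that assumption and also reduce the query time. We first show that, with $O(r)$ words, linear work on a piece of the pattern lets us search in sublinear time for any of its substrings that occur in the text. We then use this to compute matching statistics with $O(r)$ words in total and in $O(m\log(2+\log_w\sigma))$ worst-case time, where $\sigma$ is the alphabet size and $w$ is the word size. For alphabets of polylogarithmic size the time is $O(m)$, which is optimal. As a consequence, we can find all maximal exact matches within the same bounds and list their occurrences in constant time each.
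\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

A long DNA read seldom occurs unchanged in a genomic database, even one holding thousands of genomes of the right species. Aligners such as BWA-MEM~\cite{Li13} therefore start from the read's \emph{maximal exact matches} (MEMs): the substrings that occur in the database but no longer do when extended in either direction. These are easily read off the \emph{matching statistics}~\cite{CL94}. For a text $T[1..n]$ and a pattern $S[1..m]$, those are the pairs $(\ell_i,p_i)$ for $1\le i\le m$, where $\ell_i$ is the length of the longest prefix of $S[i..m]$ occurring in $T$, and $p_i$ is a position where it occurs. A suffix tree gives them in linear time, but it is far too large for a pan-genome.

For exact pattern matching, the conflict between time and space has largely been resolved. Gagie, Navarro and Prezza's $r$-index~\cite{GNP20} takes $O(r)$ words, where $r$ is the number of runs in the Burrows-Wheeler Transform (BWT) of $T$. Nishimoto and Tabei~\cite{NT21} made its queries take optimal time for polylogarithmic alphabets. Bannai, Gagie and I~\cite[Theorem~8]{BGI20} extended the $r$-index to compute matching statistics in $O(m\log\log n)$ time, but their $O(r)$ words yield only the positions $p_i$. For the lengths $\ell_i$ they assume $O(\log\log n)$-time random access to $T$. This is a strong assumption, since even $n^{o(1)}$-time access in $O(r)$ space remains open~\cite{DK26}.

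Later solutions also keep a representation of the text beside the index, or use space that is not bounded by $O(r)$. MONI~\cite{MONI}, PHONI~\cite{PHONI} and their refinements~\cite{AugThr,Lazy} add a grammar for $T$. The best bound we know along these lines is stated by Gagie~\cite[Theorem~2]{Gagie24}. For polylogarithmic alphabets it finds all $k$ MEMs, correctly with high probability, in $O(m+k\log n)$ time with $O(r+\bar r+g)$ words. Here $\bar r$ is the number of runs for the reversed text, $g$ is the size of the grammar, and $k$ can be $\Theta(m)$. Suffixient sets~\cite{Suffixient} and suffix-tree path decompositions~\cite{STPD} take $O(r)$ words on top of an oracle for the text. The compressed suffix tree of~\cite{GNP20} takes $O(r\log(n/r))$ words and logarithmic time for most operations. Navarro~\cite{Navarro23}, improving on Gao~\cite{Gao22}, achieves $O(m\log m(\log m+\log^\epsilon n))$ time with $O(\delta\log(n/\delta))$ words, where $\delta$ is the substring complexity; that space bound is incomparable with $O(r)$. Belazzougui and Cunial~\cite{BC17} achieve linear time with the compact directed acyclic word graph, which can be polynomially larger than $r$. Finally, Li's forward-backward algorithm~\cite{Li12} needs only the BWTs of $T$ and its reverse, but it takes time proportional to the total length of the MEMs, which can be quadratic in $m$.

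We show that $O(r)$ words suffice on their own. Our query time is $O(m\,t_\sigma)$, where
\[t_\sigma=\log(2+\log_w\sigma)\]
is the cost of one backward step in Nishimoto and Tabei's index, $\sigma$ is the alphabet size and $w$ is the word size. This time is always $O(m\log\log n)$, and it is the optimal $O(m)$ when $\sigma$ is polylogarithmic in $n$. Queries are deterministic and the bound holds in the worst case. To our knowledge, not even $m\log^{O(1)}n$ time was previously known in $O(r)$ space.

In Section~\ref{sec:preliminaries} we fix notation and collect the tools we need. In Section~\ref{sec:skipping} we show how to skip many backward steps at once, by letting the pattern supply the information we cannot afford to store. In Section~\ref{sec:statistics} we follow the two lexicographic neighbours in $T$ of each suffix of $S$. The shorter of their two matches with that suffix is easy to maintain, and its fluctuations pay for computing the longer one. This leads to our main result, Theorem~\ref{thm:main}, which we then apply to MEMs. Our contribution is theoretical: we have not implemented the index or optimized its construction.

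\section{Preliminaries}
\label{sec:preliminaries}

We work on a word RAM with $w=\Theta(\log n)$, assume $n\ge16$ and $m\le n^{O(1)}$, and take logarithms in base 2. The text is over a polynomial integer alphabet, which we map to $[1..\sigma]$ by perfect hashing~\cite{FKS84}. It ends with a unique smallest character $\$$ that does not appear in patterns. We may assume every character of $S$ occurs in $T$, because otherwise we can split $S$ at the characters that do not.

\subsection{Rows, cuts and backward steps}
\label{subsec:basic}

Let $\SA$ be the suffix array of $T$. For $1\le z\le n$, \emph{row} $z$ is the suffix $T[\SA[z]..n]$, the character cyclically preceding it is $\BWT[z]$, and the row starting at that character is $\LF(z)$. We regard rows $0$ and $n+1$ as empty strings. We write $\lcp(y,z)$ for the length of the longest common prefix of rows $y$ and $z$, and $\lce(p,q)$ for that of $T[p..]$ and $T[q..]$.

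For $0\le z\le n$, \emph{cut} $z$ lies between rows $z$ and $z+1$, and its \emph{height} is $H(z)=\lcp(z,z+1)$. The $r-1$ cuts that separate runs of the BWT are the \emph{boundaries}.

For a string $W$, let $\lo(W)$ be the number of rows in $[1..n]$ lexicographically smaller than $W$, and let $\hi(W)$ be $\lo(W)$ plus the number of occurrences of $W$ in $T$. The rows starting with $W$ are thus $\lo(W)+1,\dots,\hi(W)$. A \emph{backward step} with a character $c\ne\$$ maps a cut $z$ to
\[f_c(z)=C(c)+\rank_c(z),\]
where $C(c)$ counts the characters of $T$ smaller than $c$ and $\rank_c(z)$ counts the copies of $c$ in $\BWT[1..z]$. Whether or not $cW$ occurs in $T$, we have $\lo(cW)=f_c(\lo(W))$ and $\hi(cW)=f_c(\hi(W))$. A \emph{backward search} for $W$ applies these equations starting from the cuts $0$ and $n$.

Nishimoto and Tabei~\cite{NT21} subdivide the runs into $O(r)$ blocks so that, from a row and the index of its block, they obtain the row's image under $\LF$ and the index of the image's block in constant time. The same can be done for $\LF^{-1}$, and for any permutation that translates each of $O(r)$ intervals. We call the block index of row $z$ the \emph{handle} of cut $z$. On the sequence of the blocks' characters, rank takes $O(t_\sigma)$ time and select takes constant time in linear space~\cite{BN15}. Together these give the following standard representation of the run-length compressed BWT (RLBWT).

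\begin{lemma}[\cite{NT21,BN15}]
\label{lem:rlbwt}
With $O(r)$ words we can support the following operations.
\begin{itemize}
\item Given a cut $z$, its handle and a character $c$, find in $O(t_\sigma)$ time $f_c(z)$ and its handle, as well as the nearest row on each side of $z$ with BWT character $c$ (if any) and the run containing that row.
\item Find the handle of any cut in $O(\log n)$ time.
\item Read the first $k$ characters of the first or last row of a given run in $O(k)$ time.
\end{itemize}
\end{lemma}

We also keep the endpoints of all runs and, for each character, the sorted list of its runs.

\subsection{Marking positions consistently}
\label{subsec:marks}

We need a variant of Kempa and Kociumaka's string synchronizing sets~\cite{KK19}. We include a proof because we use their sparsity locally. To avoid special cases, imagine $T$ followed by infinitely many distinct new characters.

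Fix an integer $\tau\ge4$ and let $Q_p=T[p..p+\tau-1]$. Call a string \emph{periodic} if its smallest period is at most $\tau/3$. Fine and Wilf's theorem~\cite{FW65} has the following consequence.
\begin{itemize}
\item[(P)] If two periodic substrings overlap in at least $2\tau/3$ positions, then they and their union all have the same smallest period.
\end{itemize}
Give each distinct string of length $\tau$ an independent, uniformly random priority in $[0,1]$. Position $p$ is a \emph{mark} if
\begin{itemize}
\item[(a)] exactly one of $Q_p$ and $Q_{p+1}$ is periodic; or
\item[(b)] none of $Q_p,\dots,Q_{p+\tau}$ is periodic, and $Q_p$ or $Q_{p+\tau}$ has the least priority among them.
\end{itemize}
This depends only on the string $T[p..p+2\tau-1]$, so we also speak of \emph{marked strings} of length $2\tau$. Let $\nxt_\tau(p)$ be the first mark at or after $p$.

\begin{lemma}
\label{lem:marks}
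Any $\tau$ consecutive positions contain $O(1)$ marks in expectation. If $\nxt_\tau(p)\ge p+2\tau$, then $Q_p$ is periodic and $T[p..\nxt_\tau(p)+\tau-1]$ is the longest prefix of $T[p..]$ with the same smallest period as $Q_p$.
\end{lemma}

\begin{proof}
By (P), if $Q_j$ and $Q_{j'}$ are periodic and $j<j'\le j+\tau/3$, then so are all the $Q$'s between them. Hence $\tau$ consecutive positions contain $O(1)$ marks of type (a). If none of $Q_p,\dots,Q_{p+\tau}$ is periodic, then the first $\lfloor\tau/3\rfloor+1$ of them are distinct. Hence $p$ is a mark of type (b) with probability at most $6/\tau$.

Next, suppose none of $Q_p,\dots,Q_{p+2\tau-1}$ is periodic, and let $Q_j$ have the least priority among them. If $j<p+\tau$ then $j$ is a mark, and otherwise $j-\tau$ is. So such a range always contains a mark, and because of the padding $\nxt_\tau$ is always defined.

Now let $q=\nxt_\tau(p)\ge p+2\tau$. By (a), either all of $Q_p,\dots,Q_q$ are periodic or none is, and we have just excluded the latter. By (P), $T[p..q+\tau-1]$ has the same smallest period as $Q_p$. The mark $q$ cannot be of type (b), so $Q_{q+1}$ is not periodic and $T[q+\tau]$ breaks the period.
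\end{proof}

In particular, either $\nxt_\tau(p)<p+2\tau$, or $\nxt_\tau(p)$ is one specific position that does not depend on the priorities.

\subsection{Recognizing substrings}
\label{subsec:dictionary}

Kempa and Prezza~\cite{KP18} showed that $T$ has an \emph{attractor} of size $O(r)$, that is, a set of positions such that every substring of $T$ has an occurrence containing one of them. Thus $T$ has $O(rk)$ distinct substrings of each length $k$.

We fix one Karp-Rabin function~\cite{KR87} with $O(\log n)$-bit values that gives distinct \emph{fingerprints} to all distinct substrings of $T$. A random choice with a large enough polynomial modulus has this property. After linear-time preprocessing of any string, we can compute the fingerprint of any of its substrings in constant time. The familiar method of hashing and listing the exceptions lets us store a set of substrings in much less than one fingerprint each.

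\begin{lemma}
\label{lem:dictionary}
Let $\log n\le\tau\le n$ and let $\mathcal D$ be a set of $O(r)$ substrings of $T$, each of length at most $\tau^4$. We can store $O(r\log\tau)$ bits such that, given the fingerprint of any substring $W$ of $T$ with $|W|\le\tau^4$, in constant time we can decide whether $W\in\mathcal D$ and, if so, return a unique identifier for it in $[1..|\mathcal D|]$. Other queries take constant time but may be answered arbitrarily.
\end{lemma}

\begin{proof}
There are at most $N=\Theta(r\tau^8)$ valid queries. Choose a prime $P$ uniformly among the first $\lceil N\log^2n\rceil$ primes, so that $P=O(N\log^3n)=r\tau^{O(1)}$. The difference of two distinct fingerprints has $O(\log n)$ prime factors, so they are congruent modulo $P$ with probability $O(1/(N\log n))$. We can therefore fix $P$ such that $O(r/\log n)$ pairs, each consisting of a member of $\mathcal D$ and a different valid query, have congruent fingerprints.

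We store the fingerprints in these pairs, with their answers, in a perfect hash table~\cite{FKS84} of $O(r)$ bits, which we consult first. We store the residues of the remaining members of $\mathcal D$ in Raman, Raman and Rao's dictionary~\cite{RRR07}. For $k$ elements from a universe of size $P$, it takes $O(k\log(2P/k)+\log\log P)$ bits and reports membership, and the ranks of members, in constant time. Including $P$ itself, this is $O(r\log\tau)$ bits.
\end{proof}

\section{Skipping Backward Steps}
\label{sec:skipping}

Our aim in this section is to preprocess a window of the pattern so that we can then search for its substrings in sublinear time. Taking many backward steps at once is not a new idea. Two-level indexes step over whole phrases of a locally consistent parse~\cite{Hong24}. Gagie's almost-funnels~\cite{Gagie26} step along a fixed string, such as a most frequent left extension, using a bitvector that records which rows drop out on the way. The chains below play the same role, but we need worst-case guarantees at $\Theta(\log\log n)$ different scales, so we cannot afford even one word per run at each scale. We therefore store only the order in which groups of rows drop out, with a sparse sample of sums, and recover the actual row numbers from the pattern.

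\subsection{Crossing a chain}
\label{subsec:crossing}

A \emph{band} is a pair of cuts $(a,b)$ with $a\le b$. It contains the cuts $a,\dots,b$ and the rows $a+1,\dots,b$. A boundary $u$ is \emph{interior} to it if $a<u<b$.

A \emph{chain} of length $h$ consists of bands $(a_0,b_0),\dots,(a_h,b_h)$ and characters $c_0,\dots,c_{h-1}$ with $a_{j+1}=f_{c_j}(a_j)$ and $b_{j+1}=f_{c_j}(b_j)$. Its \emph{size} is 1 plus the sum, over its bands, of the number of interior boundaries. For a cut $z$ in band 0, let $z_0=z$ and $z_{j+1}=f_{c_j}(z_j)$.

\begin{lemma}
\label{lem:chain}
A chain of length $h\le n^{O(1)}$ and size $K$ can be encoded in $O(K\log(h+2))$ bits with the following property. Given the RLBWT, a cut $z$ in band 0, a number $k\le h$, and constant-time access to bands $0,\dots,k$ and to $c_0,\dots,c_{k-1}$, we can compute $z_k$ in $\log^{O(1)}n$ time.
\end{lemma}

\begin{proof}
The mapping $\LF$ sends the rows of band $j$ with BWT character $c_j$, in order, onto the rows of band $j+1$. So each row of band $j$ descends from a unique row of band 0, its \emph{origin}, and origins increase within each band. By induction, $z_j-a_j$ is the number of rows of band $j$ with origin at most $z$.

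A \emph{gap} of step $j$ is a non-empty intersection of the rows of band $j$ with a run of a character other than $c_j$. Step $j$ has no more gaps than band $j$ has interior boundaries, unless band $j$ has rows and band $j+1$ has none. That happens at most once and adds one gap, so there are at most $K$ gaps in all. Rows in different gaps have different origins. For $j<k$, we can find the $i$th gap of step $j$ in polylogarithmic time from $a_j$, $b_j$ and $c_j$, by binary search over the runs.

For each gap of step $j$, we create an opening bracket for its first row and a closing bracket for its last row, both with \emph{label} $j$. We sort all brackets by the origins of their rows, with the opening bracket first when a gap has only one row. The $i$th bracket with label $j$ then belongs to gap $\lceil i/2\rceil$ of step $j$, and it is opening exactly when $i$ is odd. Each bracket has three weights:
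\begin{enumerate}
\item the number 1;
\item $+1$ if it is opening and $-1$ if it is closing;
\item 0 if it is opening and the number of rows in its gap if it is closing.
\end{enumerate}
Let $\Sigma_\nu(s,j,j')$ be the sum of the $\nu$th weights of those brackets among the first $s$ whose labels are in $[j..j'-1]$.

\emph{The encoding.} We store the labels in a levelwise wavelet tree~\cite{GGV03} with sampled sums, following Chazelle's approach to range sums~\cite{Chazelle88}. At level $d$ the brackets are stably sorted by the top $d$ bits of their labels, and we store the next bit of each label. After each complete block of $\lceil\log n\rceil$ brackets in a level, we store the running totals of the 1-bits and of the three weights. These totals are $O(n)$, so we use $O(1)$ bits per bracket per level. With a header giving $h$ and the number of brackets, this is $O(K\log(h+2))$ bits. A rank query on a level takes $O(\log n)$ time.

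Suppose $j'\le k$. The usual descent partitions the brackets counted by $\Sigma_\nu(s,j,j')$ into $O(\log(h+2))$ ranges, each contiguous in some level. In each range the stored totals account for all but $O(\log n)$ brackets. We follow each remaining bracket to its leaf, which reveals its label and its rank among the brackets with that label. The label is less than $k$, so we can find the bracket's gap and hence its weights. Thus we can evaluate $\Sigma_\nu(s,j,j')$ in polylogarithmic time whenever $j'\le k$.

\emph{Computing origins.} Suppose the $s$th bracket has label $j<k$ and row $v$, and let $o$ be the origin of $v$. A gap of an earlier step is contiguous in its band and does not contain the row with origin $o$. Its origins are therefore all smaller or all larger than $o$. Each of the rows $a_0+1,\dots,o$ either survives to band $j$ or is lost in such a gap, so
\[o=a_0+(v-a_j)+\Sigma_3(s,0,j).\]

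\emph{The query.} Let $s^*$ be the largest $s$ such that, among the first $s$ brackets, all those with labels less than $k$ have origins at most $z$. We find $s^*$ by binary search. To test a value $s$, we locate the last bracket with label less than $k$ among the first $s$, by binary search with $\Sigma_1$, and compute its origin.

Say that a gap \emph{straddles} $z$ if its first origin is at most $z$ and its last origin exceeds $z$. For $j<k$, the sum $\Sigma_2(s^*,j,j+1)$ is 1 if a gap of step $j$ straddles $z$, and 0 otherwise. So binary search with $\Sigma_2(s^*,\cdot,k)$ finds the last step $j<k$ with a straddling gap.

If there is such a step, let $j^*=j+1$. The straddling gap is number $\lceil\Sigma_1(s^*,j,j+1)/2\rceil$ of step $j$; let $v$ be its first row. Rows $v,\dots,z_j$ all lie in this gap, which contains no copy of $c_j$, so $z_{j^*}=f_{c_j}(v)$. If there is no such step, let $j^*=0$, so that $z_{j^*}=z$. In either case no gap of steps $j^*,\dots,k-1$ straddles $z$, and
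\[z_k=a_k+(z_{j^*}-a_{j^*})-\Sigma_3(s^*,j^*,k).\qedhere\]
\end{proof}

\subsection{Choosing the chains}
\label{subsec:choosing}

Fix $\tau$ with $\log n\le\tau\le n$. We choose two families of chains, each of total size $O(r)$, and give every chain a substring of $T$ as its \emph{name}.

The first family leads from one mark to another. Let $M$ be a marked string occurring in $T[1..n-1]$. The \emph{tree} of $M$ has a node for each substring $W$ of $T$ such that $W$ ends with $M$, $|W|\le\tau^4$, and no marked string starts at any of the positions $2,\dots,|W|-3\tau+1$ of $W$. The root is $M$, and the parent of any other node $W$ is $W[2..]$. The band of $W$ is $(\lo(W),\hi(W))$.

Every root has an occurrence starting within $2\tau$ positions of an attractor position, so by Lemma~\ref{lem:marks} the expected number of trees is $O(r)$. (A similar count underlies the compressed synchronizing sets of~\cite{KK20}.)

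Now fix a boundary $u$ and let $p=\SA[u]$. If $u$ is interior to the band of a node $W$, then $W=T[p..q+2\tau-1]$ for a mark $q\ge p$, and $[p+1..q-\tau]$ contains no mark. Hence $q=p$ or
\[\nxt_\tau(p+1)\le q<\nxt_\tau(p+1)+\tau.\]
By the remark after Lemma~\ref{lem:marks}, this confines $q$ to two intervals of length $O(\tau)$ that do not depend on the priorities. So $u$ is interior to the bands of $O(1)$ nodes in expectation. We fix priorities for which there are $O(r)$ trees and $O(r)$ pairs of a node and a boundary interior to its band.

We split each tree into heavy paths~\cite{ST83}. The child of a node with the most occurrences in $T$ is \emph{heavy}, with ties broken arbitrarily, and the other children are \emph{light}. A light child has at most half as many occurrences as its parent, so a path down from a root meets at most $\log n$ light children. A node with $k$ children has at least $k-1$ interior boundaries, so there are $O(r)$ light children in all. The bands along each heavy path form a chain, which we name by the path's top node. These chains have total size $O(r)$.

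The second family handles long periodic strings, which contain no marks. As in~\cite{KK19}, we group the rows by how far their periodicity extends. Let $U$ be a primitive string with $|U|\le\tau/3$ that is the least of its rotations, and let $U_k$ be the suffix of length $k$ of $\cdots UUU$. If $U_\tau$ occurs in $T$, we create two chains, both named $U_\tau$, with bands
\[(\lo(U_k),\lo(U_kU))\qquad\text{and}\qquad(\hi(U_kU),\hi(U_k))\]
respectively, for $k=\tau,\dots,\tau^4$. By (P), only $O(1)$ strings $U_\tau$ have an occurrence containing a given attractor position, so there are $O(r)$ such chains.

The two bands for $U$ and $k$ partition the rows that start with $U_k$ but not with $U_kU$. Such a row determines $U$, through the smallest period of its first $\tau$ characters. It also determines $k$: if $U_k$ and $U_{k'}$ are both prefixes of a row and $\tau\le k<k'$, then $|U|$ divides $k'-k$ because $U$ is primitive, so $U_kU$ is a prefix as well. Thus no two bands of the second family share a row. Each boundary is then interior to at most one of them, and this family also has total size $O(r)$.

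We store the names with Lemma~\ref{lem:dictionary} and encode the chains with Lemma~\ref{lem:chain}. We concatenate the encodings in the order of their names' identifiers, with a bitvector supporting select to delimit them. Every chain has length at most $\tau^4$, so all this takes $O(r\log\tau)$ bits. Notice that the names of length $2\tau$ are exactly the roots.

We build this structure for every $\tau$ of the form $2^{2^j}$ with $\log n\le\tau\le n$. The values $\log\tau$ form a geometric series with sum $O(\log n)$, so together the structures take $O(r\log n)$ bits, or $O(r)$ words. The $O(\log\log n)$ offsets needed to find their parts have $O(\log(r\log n))$ bits each and fit in the same bound.

\subsection{Searching in a window}
\label{subsec:window}

Let $\log^4n\le L\le2n$, and let $X$ be a piece of the pattern with $|X|\le2L$. We do not assume $X$ occurs in $T$. We use the structure for the value $\tau=2^{2^j}$ with $\tau^2\le L<\tau^4$, and preprocess $X$ in three stages.

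First, we look up every substring of $X$ of length $2\tau$ among the names. From the starting positions of those reported to be names, we choose \emph{anchors} greedily from right to left: the last reported position, then the last one at least $\tau$ to its left, and so on. There are $O(L/\tau)$ anchors, and every reported position $j$ has an anchor in $[j..j+\tau-1]$.

Second, for each anchor $q$, let $q^-$ be the nearest anchor to its left, or 1 if there is none. We backward search for $X[q^-..q+2\tau-1]$ and record $\lo$ and $\hi$ for all its suffixes. We also list, by increasing length, its suffixes of length at least $2\tau$ that are reported to be names. This stage takes $O(L)$ backward steps in total.

Third, we find the maximal periodic substrings of $X$ of length at least $2\tau$. Each contains a block $X[j\tau+1..(j+1)\tau]$, so we compute the smallest period of every block and extend each periodic block not yet covered. By (P), two of these substrings overlap in fewer than $2\tau/3$ positions, so their total length and the time to find them are $O(L)$. For each one, say of length $k$, we compute the least rotation $U$ of its period string and look up $U_\tau$. We then backward search for $U_{k+\tau}$, recording $\lo$ and $\hi$ for all its suffixes. Since $U_jU=U_{j+|U|}$, this gives the bands for $U_\tau,\dots,U_k$ in both chains named $U_\tau$.

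The preprocessing takes $O(L\,t_\sigma)$ time. Some lookups may be answered wrongly, but only for strings that do not occur in $T$ or are longer than $\tau^4$.

Now suppose $W=X[s..e]$ occurs in $T$ and $|W|\le L$, so that all lookups of substrings of $W$ were answered correctly. We describe how to compute $\lo(W)$; the same procedure works for $\hi(W)$. Let $q$ be the last anchor in $[s..e-2\tau+1]$, or $s$ if there is none.

We first compute $\lo(X[q..e])$. If $e-q\le6\tau$ we use an ordinary backward search. Otherwise, no marked string starts in $[q+1..e-3\tau+2]$, since it would have been reported and there would be an anchor in $[q+1..e-2\tau+1]$. Applying Lemma~\ref{lem:marks} to an occurrence of $W$ in $T$, we see that $X[q+1..e-2\tau+2]$ is periodic. It therefore lies in one of the substrings found in the third stage; let $U$ be the string computed for that one.

Let $e'\le e$ be the largest position with $X[q+1..e']=U_{e'-q}$. Then $e'>e-3\tau$, and we can find $e'$ from the end and the phase of the periodic substring. The string $Y=X[e'-\tau+1..e]$ has length $O(\tau)$ and starts with $U_\tau$ but not with $U_\tau U$. Hence $\lo(Y)$ and $\hi(Y)$ lie between $\lo(U_\tau)$ and $\hi(U_\tau)$, and neither separates two rows that start with $U_\tau U$. So each is in band 0 of one of the two chains named $U_\tau$. We compute $\lo(Y)$ by backward search and apply Lemma~\ref{lem:chain}, with the bands recorded in the third stage, to obtain $\lo(X[q+1..e])$. One more backward step gives $\lo(X[q..e])$.

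We then move left from anchor to anchor. While $q>s$, the position $q$ is an anchor, $M=X[q..q+2\tau-1]$ is a root, and $\lo(X[q..e])$ lies in the band of $M$. Let $q'=\max(s,q^-)$. By the choice of $q^-$, no marked string starts in $[q'+1..q-\tau]$, so $X[q'..q+2\tau-1]$ is a node in the tree of $M$. The names listed in the second stage split the path to that node into at most $1+\log n$ initial parts of heavy paths, and we have recorded all their bands. We cross each part with Lemma~\ref{lem:chain} and enter each light child with an ordinary backward step. This yields $\lo(X[q'..e])$, and we continue with $q'$ in place of $q$.

Altogether we perform $O(\tau+(L/\tau)\log n)$ operations, each in polylogarithmic time. Since $L^{1/4}<\tau\le L^{1/2}$, we have proved the following.

\begin{lemma}
\label{lem:window}
There is a constant $\kappa\ge1$ and a data structure of $O(r)$ words with the following property. Given $L$ with $\log^4n\le L\le2n$ and a piece $X$ of the pattern with $|X|\le2L$, we can preprocess $X$ in $O(L\,t_\sigma)$ time and $O(L)$ space. Afterwards, given the endpoints of a substring $W$ of $X$ that occurs in $T$ and has length at most $L$, we can compute $\lo(W)$ and $\hi(W)$ in $O(L^{3/4}\log^\kappa n)$ time.
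\end{lemma}

\section{Matching Statistics}
\label{sec:statistics}

We make one right-to-left pass over $S$, keeping track of the cut $x_i=\lo(S[i..m])$ at which the current suffix would be inserted among the rows. Let $\alpha_i$ and $\beta_i$ be the lengths of the longest common prefixes of $S[i..m]$ with rows $x_i$ and $x_i+1$, respectively. Since these rows are its lexicographic neighbours,
\[\ell_i=\max(\alpha_i,\beta_i)\qquad\text{and}\qquad\mu_i:=\min(\alpha_i,\beta_i)=H(x_i),\]
and we can take $p_i$ to be $\SA[x_i]$ if $\alpha_i\ge\beta_i$ and $\SA[x_i+1]$ otherwise. Initially $x_{m+1}=\alpha_{m+1}=\beta_{m+1}=0$.

Consider the step from $i$ to $i-1$, with $c=S[i-1]$. We write $x,\alpha,\beta,\mu$ for the values before the step and add primes for the values after it, so $x'=f_c(x)$. The step is \emph{plain} if $0<x<n$ and $\BWT[x]=\BWT[x+1]=c$. In that case $\alpha$, $\beta$ and $\mu$ increase by 1 and the two suffix-array entries decrease by 1. Every other step, including the first, is a \emph{jump}.

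For a jump, let $y$ be the last row at or before $x$ with BWT character $c$, and let $y^+$ be the first such row after $x$. Call a cut a \emph{landing} if it is the image under $\LF$ of the last row of a run. If $y$ exists, then it ends a run and $x'=\LF(y)$. If not, then $x'=C(c)$ is the image of the last row whose BWT character is the alphabet's predecessor of $c$. Either way $x'$ is a landing and we can identify its run. For each of the $r$ landings $z$ we store $H(z)$, $\SA[z]$ and, if $z<n$, $\SA[z+1]$; the last two are essentially Policriti and Prezza's samples~\cite{PP18}. So we always know $\mu'$, $\SA[x']$ and $\SA[x'+1]$.

It remains to find $\alpha'$ and $\beta'$. If $y$ does not exist then $\alpha'=0$, and if $y^+$ does not exist then $\beta'=0$. Otherwise
\begin{equation}
\label{eq:update}
\alpha'=1+\min(\alpha,\lcp(y,x)),\qquad\beta'=1+\min(\beta,\lcp(x+1,y^+)).
\end{equation}
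PHONI~\cite{PHONI} uses updates of this kind and evaluates them with a grammar. The two sides are symmetric, so we mostly discuss $\alpha'$. If $y=x$ then $\alpha'=\alpha+1$, so we assume $y<x$.

Let $t$ be the number of plain steps since the previous jump. We call the jump \emph{paid} if
\[\mu<40\qquad\text{or}\qquad\mu\le2t\qquad\text{or}\qquad\mu\ge2\mu',\]
and \emph{unpaid} otherwise. No step increases $\alpha$, $\beta$ or $\mu$ by more than 1. So the quantities $\mu+1-\mu'$ are non-negative and, over all steps, sum to at most $m$. The values of $t$ over all jumps also sum to at most $m$. A paid jump has $\mu\le40+2t+2(\mu+1-\mu')$, and therefore
\begin{equation}
\label{eq:budget}
\sum_{\text{paid jumps}}(\mu+1)=O(m).
\end{equation}
We can thus spend $O(t+1)$ time on any jump and $O(\mu+1)$ time on a paid one.

\subsection{Augmentation for unpaid jumps}
\label{subsec:unpaid}

An unpaid jump involves only text positions near the samples of two landings whose heights are both $\Theta(\mu)$. This means each landing needs marks at only a constant number of scales.

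Take each landing $z$, each power of two $\tau\ge4$ with $H(z)/40\le\tau\le H(z)/5$, and each $p\in\{\SA[z],\SA[z+1]\}$. We store a list consisting of $\nxt_\tau(p+1)$ followed by the marks in $[\max(1,p-H(z))..p]$ in decreasing order. The priorities here are chosen separately from those in Section~\ref{sec:skipping}. By Lemma~\ref{lem:marks} each list has expected length $O(1)$, so we can fix priorities for which the total length is $O(r)$.

We sort the suffixes starting at all listed positions and store each one's rank with its list entries. We also store the lengths of the common prefixes of adjacent sorted suffixes, with a constant-time range-minimum structure~\cite{BF00}. With $O(r)$ words, we can now evaluate $\lce$ on any two distinct listed positions in constant time.

Suppose the current jump is unpaid, and let $z$ be the landing of the previous jump. Then $H(z)=\mu-t$ and $H(x')=\mu'$ both lie in $(\mu/2,\mu+1]$. Let $\tau$ be the largest power of two not exceeding $\mu/10$. Then $\tau\ge4$, and both $z$ and $x'$ have lists for $\tau$. Because $\mu'>0$, both $y$ and $y^+$ exist, and
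\[\lcp(y,x)\ge\lcp(y,y^+)=\mu'-1\ge4\tau.\]
We want $\lcp(y,x)=\lce(p,q)$, where
\[p=\SA[y]=\SA[x']+1,\qquad q=\SA[x]=\SA[z]-t.\]
The list for $\SA[x']$ starts with $\nxt_\tau(p)$. Since $t<H(z)$, we find $\nxt_\tau(q)$ by scanning $O(t+1)$ entries of the list for $\SA[z]$.

Let $\Delta_p=\nxt_\tau(p)-p$ and $\Delta_q=\nxt_\tau(q)-q$. The suffixes at $p$ and $q$ share their first $4\tau$ characters, so they have marks at the same offsets below $2\tau$. Hence if either of $\Delta_p$ and $\Delta_q$ is less than $2\tau$, the two are equal. Otherwise, by Lemma~\ref{lem:marks}, the suffixes follow the same period for exactly $\Delta_p+\tau$ and $\Delta_q+\tau$ characters, respectively. In all cases, as in the data structure of~\cite{KK19},
\[\lce(p,q)=
\begin{cases}
\Delta_p+\lce(\nxt_\tau(p),\nxt_\tau(q))&\text{if }\Delta_p=\Delta_q,\\
\min(\Delta_p,\Delta_q)+\tau&\text{otherwise.}
\end{cases}\]
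For $\lcp(x+1,y^+)$ we use the lists for $\SA[x'+1]$ and $\SA[z+1]$ in the same way. With~\eqref{eq:update}, we obtain the next lemma.

\begin{lemma}
\label{lem:unpaid}
With $O(r)$ additional words, we can compute $\alpha'$ and $\beta'$ for an unpaid jump in $O(t+1)$ time.
\end{lemma}

\subsection{Augmentation for paid jumps}
\label{subsec:paid}

For a paid jump, let $d=\lcp(y,x)$ and $\gamma=\min(\alpha,d)$. Then $\gamma=\alpha'-1$ is the length of the longest common prefix of row $y$ and $S[i..m]$, and we have $O(\mu+1)$ time to find it. If it is not much larger than $\mu$, we can compare characters. The cases in which $d$ is far larger than $\mu$ are few enough to tabulate. Lemma~\ref{lem:window} covers the range in between.

Let $\mu_0=\log^{8(\kappa+1)}n$. For the last row $y$ of each run, let
\[D(y)=\{\lcp(y,z):y<z\le n+1\}.\]
We cannot store this set, but we store two summaries of it.
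\begin{itemize}
\item A \emph{mask} of $O(\log n)$ bits records the values $\lfloor\log v\rfloor$ for the positive $v\in D(y)$.
\item A \emph{table} lists in increasing order the pairs $(u,v)$ of consecutive elements of $D(y)$ such that $v>2u$ and, in addition, $u\le\mu_0$ or $v\ge u^{7/6}$.
\end{itemize}
For the first row $y^+$ of each run, we do the same with $\{\lcp(z,y^+):0\le z<y^+\}$.

Each table fits in $O(\log n)$ bits. To see why, note that the first component of a pair is at least the second component of the pair before it. Thus first components more than double from pair to pair, and $O(\log\log n)$ pairs have $u\le\mu_0$. Every number in those pairs, except possibly the last, is at most $\mu_0$ and has $O(\log\log n)$ bits. Among the remaining pairs, $\log v$ grows by a factor of at least $7/6$ each time. So there are $O(\log\log n)$ of them too, and their lengths in bits sum to $O(\log n)$. We precede each number by its length in a field of $O(\log\log n)$ bits, which adds $O((\log\log n)^2)$ bits and lets us read each successive pair in constant time. All the masks and tables therefore take $O(r)$ words.

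To process the jump, we first compare up to $2\mu+1$ characters of row $y$ with $S[i..m]$, using Lemma~\ref{lem:rlbwt}. This finds $\gamma$ if $\gamma\le2\mu$.

Otherwise $d\ge\gamma>2\mu$, and so
\[\lcp(y,x+1)=\min(d,H(x))=\mu.\]
Since $\lcp(y,z)$ is non-increasing for $z>y$, the numbers $\mu$ and $d$ are consecutive elements of $D(y)$. We scan $y$'s table for a pair with first component $\mu$, which takes $O(\mu+1)$ time. If there is one, its second component is $d$ and we are done.

If there is none, then $\mu>\mu_0$ and $d<\mu^{7/6}$. Because $d>2\mu$ and $d$ follows $\mu$ in $D(y)$, the smallest value in the mask exceeding $\lfloor\log\mu\rfloor$ is $\lfloor\log d\rfloor$. We also know $\alpha$, so in $O(\log n)$ time we find the power of two $L$ with
\[L/2\le\gamma<L.\]
It satisfies $\log^4n\le L\le2n$ and $L<2\mu^{7/6}$. We \emph{request} the window $(L,j)$ with $j=\lfloor(i-1)/L\rfloor$, which is the string
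\[S[jL+1..\min(m,(j+2)L)],\]
and preprocess it with Lemma~\ref{lem:window} unless we have already done so.

For $1\le k\le\min(\alpha,L)$, the string $S[i..i+k-1]$ lies in this window, and it occurs in $T$ because it is a prefix of row $x$. It is also a prefix of row $y$ if and only if $\lo(S[i..i+k-1])<y$. (For $\beta'$, the corresponding test is $\hi(S[i..i+k-1])\ge y^+$.) Binary search on $k$ therefore finds $\gamma$ in time
\[O(L^{3/4}\log^{\kappa+1}n)=O(\mu^{7/8}\mu_0^{1/8})=O(\mu).\]
We have established the following.

\begin{lemma}
\label{lem:paid}
With $O(r)$ additional words, we can compute $\alpha'$ and $\beta'$ for a paid jump in $O(\mu+1)$ time, apart from the time to preprocess the requested windows.
\end{lemma}

A window can be much longer than $\mu$, so~\eqref{eq:budget} does not pay for its preprocessing. The purpose of the masks is to ensure we request only windows whose lengths are proportional to the answers, which allows a separate charging argument.

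\begin{lemma}
\label{lem:requests}
The sum of $L$ over all distinct requested windows $(L,j)$ is $O(m)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider requests made while computing $\alpha'$. Imagine a counter that starts at 0 and, in each step, is incremented once and then decremented until it equals $\alpha'$. It undergoes at most $2m$ operations.

For each requested window $(L,j)$, choose one step that requests it. At the end of that step the counter is $\gamma+1\in(L/2,L]$. We charge the window to the last $L/4$ operations up to that moment. These operations exist, and each leaves the counter in $(L/4,5L/4)$. Hence any one operation is charged for at most three values of $L$.

For a fixed $L$, the steps that can charge a given operation are among $L/4$ consecutive steps, so they involve at most two values of $j$. Each operation is thus charged at most six times, and the sum of $L/4$ over the windows is at most $12m$.
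\end{proof}

\subsection{Algorithm}
\label{subsec:algorithm}

Algorithm~\ref{alg:ms} puts the pieces together. The index consists of the RLBWT, the values stored at the landings, and the structures of Lemmas~\ref{lem:window}, \ref{lem:unpaid} and~\ref{lem:paid}. Each of these takes $O(r)$ words.

\begin{algorithm}[t]
\caption{Matching statistics in one right-to-left pass. The variables $p$ and $p^+$ hold $\SA[x]$ and $\SA[x+1]$ whenever those entries exist.}
\label{alg:ms}
\begin{algorithmic}[0]
\Procedure{matchingStatistics}{$S$}
\State $x,\alpha,\beta,t\gets0$
\For{$i\gets m+1,\ldots,2$}
  \State $c\gets S[i-1]$;\quad $x'\gets f_c(x)$;\quad $\mu\gets\min(\alpha,\beta)$
  \If{$0<x<n$ and $\BWT[x]=\BWT[x+1]=c$}
    \State increment $\alpha$, $\beta$ and $t$; decrement $p$ and $p^+$
  \Else
    \State read $\mu'$, $p$ and $p^+$ from the landing $x'$
    \If{$\mu<40$ or $\mu\le2t$ or $\mu\ge2\mu'$}
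      \State update $\alpha$ and $\beta$ with Lemma~\ref{lem:paid}
    \Else
      \State update $\alpha$ and $\beta$ with Lemma~\ref{lem:unpaid}, using landings $z$ and $x'$
    \EndIf
    \State $z\gets x'$;\quad $t\gets0$
  \EndIf
  \State $x\gets x'$
  \State $(\ell_{i-1},p_{i-1})\gets(\alpha,p)$ if $\alpha\ge\beta$, and $(\beta,p^+)$ otherwise
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

We carry the handle of $x$ along, so the $m$ backward steps of the main loop take $O(m\,t_\sigma)$ time. Unpaid jumps take $O(m)$ time in total by Lemma~\ref{lem:unpaid}. Paid jumps take $O(m)$ time in total by Lemma~\ref{lem:paid} and~\eqref{eq:budget}, not counting the windows.

For each $L$, the index $j$ of the requested window never increases. So if we keep the most recent window for each $L$, then no window is preprocessed twice. By Lemmas~\ref{lem:window} and~\ref{lem:requests}, the windows take $O(m\,t_\sigma)$ time and $O(m)$ words altogether. This completes the proof of our main result.

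\begin{theorem}
\label{thm:main}
Let $T[1..n]$ have $\sigma$ distinct characters and $r$ runs in its BWT. There is an index of $O(r)$ words with which, given any $S[1..m]$ and no other access to $T$, we can compute the matching statistics of $S$ with respect to $T$ deterministically in $O(m\log(2+\log_w\sigma))$ worst-case time and $O(m)$ words of working space. If $\sigma=\log^{O(1)}n$ then the time is $O(m)$, which is optimal.
\end{theorem}

Randomness is used only while building the index, to choose the fingerprint function, the primes and the priorities. The conditions we need from these choices concern $T$ alone and can be checked in polynomial time. By Markov's inequality, each choice meets its condition with constant probability if we allow twice the expected sizes. The index can thus be built in expected polynomial time, and it is then correct for every pattern.

\subsection{Application: Maximal exact matches and their occurrences}
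\label{subsec:mems}

The substring $S[i..i+\ell_i-1]$ is a MEM exactly when $\ell_i>0$ and either $i=1$ or $\ell_{i-1}\le\ell_i$. So Theorem~\ref{thm:main} gives us all the MEMs, each with one occurrence. We list the other occurrences in the usual way~\cite{GNP20,MONI}, by moving up and down from the known row until we meet a cut of height less than $\ell_i$.

If row $z$ does not end a run, then $\LF(z+1)=\LF(z)+1$ and $H(\LF(z))=H(z)+1$. Hence the text positions split into $O(r)$ intervals, on each of which the mapping $\SA[z]\mapsto\SA[z+1]$ is a translation and $\SA[z]+H(z)$ is constant. (We complete the mapping cyclically at $z=n$.) With Nishimoto and Tabei's blocks for this permutation, moving down a row takes constant time once we know the block containing the current text position. Moving up is symmetric. We store the block indices of the samples at the landings, and update them in constant time when a plain step decrements $p$ and $p^+$.

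\begin{corollary}
\label{cor:mems}
With an index of $O(r)$ words, we can report all the MEMs of $S$ with respect to $T$ in $O(m\,t_\sigma)$ time, and list their occurrences in $T$ in constant time each.
\end{corollary}

\subsection{Application: Substrings absent from the database}
\label{subsec:absent}

Bannai, Gagie and I~\cite{BGI20} proposed looking for the causes of rare diseases among the minimal substrings of a patient's genome that are absent from a database. Setting $\ell_{m+1}=0$, these are the substrings $S[i..i+\ell_i]$ with $i+\ell_i\le m$ and $\ell_{i+1}\ge\ell_i$. They depend only on the lengths in the matching statistics, which are the part that previously required random access. For DNA, Theorem~\ref{thm:main} finds them all in $O(m)$ time with an index of $O(r)$ words.

Two questions remain before the index could be used on real databases. One is whether it can be built in near-linear time and compressed space. The other is whether the structure of Section~\ref{sec:skipping} is needed on such data at all. It is consulted only when both neighbours match more than $\mu_0$ characters, and replacing it by direct comparison of characters keeps the algorithm correct, giving up only the worst-case time bound.

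\end{document}
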